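# The decay of axion walls at the physical string tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wall decay contribution to the cold axion density was estimated by Chang, Hagmann and Sikivie from simulations of a rotating wall bounded by strings. The logarithm κ in the string tension was about 3, whereas its physical value is about 60. We treat the same system analytically at large κ. The wall does not collapse. In rigid rotation it emits a narrow band of axions, whose frequency and power we obtain in closed form, prefactor included. For a wall of large width $D$ the power per unit length is $12.6\,f^2m\,S^{-1/2}e^{-S}$ with $S=\sqrt3\pi\kappa/8$. The mean Lorentz factor of the axions is $(2mD/\pi\kappa)^{1/2}$, so it does not grow with κ. At this rate the axions emitted by the QCD crossover number less than $10^{-10}$ of those from vacuum realignment. We also show that the wall is unstable in three dimensions and bound the growth rate. The yield from its subsequent breakup is not computed.

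## 1 Introduction

If the Peccei–Quinn symmetry breaks after inflation, the cold axion density is in principle a calculable function of the axion mass $m$. Chang, Hagmann and Sikivie [1,2] divided it into contributions from vacuum realignment, string decay and wall decay. For domain wall number one, which we assume, they found that axions close the universe for $m\sim6\cdot10^{-6}$ eV. Their wall contribution is

$$n_a^{\rm d.w.}\sim\frac6\gamma\,\frac{f^2}{t_1}\left(\frac{R_1}{R}\right)^3.\tag{1}$$

Here $f$ is the decay constant, $R$ is the scale factor, $t_1$ is defined by $m(t_1)t_1=1$, and γ is the mean Lorentz factor of the emitted axions. Realignment gives the same expression with $6/\gamma$ replaced by a number of order one. The same γ sets the velocity dispersion of their population II.

They obtained γ by simulating a straight rotating wall, uniform along the direction $z$ of its two strings. Outside the string cores the model is

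$$\mathcal L=f^2\left[\tfrac12(\partial\theta)^2-m^2(1-\cos\theta)\right].\tag{2}$$

The wall and string tensions are

$$\sigma=8mf^2,\qquad \mu=\pi f^2\kappa,\qquad \kappa=\ln\frac1{m\delta}+O(1),\tag{3}$$

where δ is the core size. Their runs had $\ln(1/m\delta)$ between 2.3 and 3.7. A typical wall disappeared in one collapse, with $\gamma\simeq7$ rising with the logarithm. They extrapolated to $\gamma\simeq60$ at $\kappa\simeq60$.

Three-dimensional network simulations at small κ later gave $\gamma\simeq3$ [3]. Current predictions of the dark matter axion mass range from 26 μeV [4] to 500 μeV or more [5]. Benabou et al. [6] find 45–65 μeV from strings, and up to about 300 μeV when wall decay is extrapolated from small κ.

The work closest to ours is that of Fleury and Moore [7]. They simulated strings of physical tension in 2+1 dimensions and found long-lived bound pairs, whose late axion production they had to estimate. That an accelerated string radiates at frequencies of the order of its acceleration was already noted in [2]. We know of no calculation of the rate or spectrum of this emission at large κ.

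Our expansion is in the inverse of

$$\Lambda\equiv\frac{m\mu}{\sigma}=\frac{\pi\kappa}{8}.\tag{4}$$

This is about 1 in the simulations of [1], and 23.6 for $\kappa=60$.

In section 2 we show that a straight rotating wall of any width stays smooth and that its strings never meet. In section 3 we compute the power, spectrum and total axion yield of a rigidly rotating wall in the nonlinear theory (2). In section 4 we restore the dependence on $z$ and find an instability. In section 5 we return to Eq. (1).

Our results replace the extrapolation on which Eq. (1) was evaluated. They fall short of a new value for the dark matter axion mass, which requires the nonlinear evolution of a three-dimensional network.

## 2 Motion of a wall bounded by strings

We work in flat space with constant $m$. In sections 2 and 3 nothing depends on $z$, and extensive quantities are per unit length.

The wall gives each string a proper acceleration $\sigma/\mu=m/\Lambda$. For $\Lambda\gg1$ the defects are therefore thin, and their action is [8]

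$$-\sigma\,(\text{world volume of the wall})-\mu\,(\text{world area of the strings}).\tag{5}$$

We define μ as the energy of a string at rest, less σ times the length of its wall measured from the core. The leading terms omitted from (5) are the geodesic curvature of the strings and the intrinsic curvature of the wall. Their coefficients are of order $f^2/m$, so their relative effect is $O(\Lambda^{-2})$.

### 2.1 Rigid rotation

A straight wall of width $D=2L$ can rotate rigidly with angular velocity Ω [9]. Let $v=\Omega L$ and $\gamma_s=(1-v^2)^{-1/2}$. Force balance and the energy are

$$\frac{\sigma}{\mu}=\gamma_s^2v\,\Omega,\qquad E=2\mu\left(\gamma_s+\gamma_s^2\,v\arcsin v\right).\tag{6}$$

The first relation gives $\sigma D/\mu=2\gamma_s^2v^2$.

### 2.2 Absence of collapse

Let the wall initially lie along the $x$ axis with a smooth transverse velocity $w(x)$, where $|w|<1$ and $dw/dx>0$. The strings move with its ends. This includes a wall of any width set rotating with any end speed $0<v<1$.

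We show that, under the action (5), *the curvature of such a wall is bounded for all time, the wall never intersects itself, and the strings never meet.* We use the geometric description of a string with massive ends [10].

The wall equation is solved by $X=X_+(s_+)+X_-(s_-)$, where $X_\pm$ are null curves in 2+1 dimensions. Their tangents point along $(1,\cos\alpha_\pm,\sin\alpha_\pm)$. Initially $\alpha_+=\arcsin w$ and $\alpha_-=\pi-\arcsin w$. Since $s_+$ increases with $x$ and $s_-$ decreases, each angle increases with its own parameter. We may therefore fix the parameters by

$$X_\pm'=\frac{\ell}{2\alpha_\pm'}\,(1,\cos\alpha_\pm,\sin\alpha_\pm),\tag{7}$$

with ℓ an arbitrary length.

Put $s_\pm=\tau\pm s$. On the initial line $ds_+=-ds_-$, so τ is constant there. The induced metric is $e^\Phi(d\tau^2-ds^2)$ with

$$e^\Phi=\frac{\ell^2}{\alpha_+'\alpha_-'}\sin^2\frac{\alpha_--\alpha_+}{2}.\tag{8}$$

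Differentiating the logarithm gives Liouville's equation,

$$\Phi_{\tau\tau}-\Phi_{ss}=2\ell^2e^{-\Phi}.\tag{9}$$

The components of $X_\pm''$ normal to the wall are $\pm\ell/2$. Hence the extrinsic curvature has magnitude $\ell e^{-\Phi}$.

The acceleration of a string has no component normal to the wall. This gives $ds_+^2=ds_-^2$ along its path, so the strings stay at fixed values $s=0$ and $s=s_0$. The tangential component is $\sigma/\mu$, directed inward. With $\partial_n$ the outward $s$ derivative, this reads

$$\partial_n\Phi=-2\frac\sigma\mu\,e^{\Phi/2}.\tag{10}$$

Eqs. (9) and (10) conserve

$$H=\int_0^{s_0}\!ds\left[\tfrac12\Phi_\tau^2+\tfrac12\Phi_s^2+2\ell^2e^{-\Phi}\right]+4\frac\sigma\mu\sum_{\rm ends}e^{\Phi/2}.\tag{11}$$

Every term is positive. The gradient term limits the variation of Φ across the wall to $(2Hs_0)^{1/2}$. The end terms then bound Φ above, and the $e^{-\Phi}$ term bounds it below.

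The semilinear problem (9), (10) therefore has a global solution. The linear Gauss–Weingarten equations reconstruct $X_\pm$ from it, with $\alpha_\pm'$ finite and positive. The proper time of the strings is unbounded because Φ is bounded below. This proves the first statement. By Eq. (8) and continuity we also have

$$0<\alpha_--\alpha_+<2\pi\tag{12}$$

everywhere on the wall.

Now suppose that two distinct points $(s_+,s_-)$ and $(\tilde s_+,\tilde s_-)$ have the same $X$. Their times agree, so we may take $s_+<\tilde s_+$ and $\tilde s_-<s_-$. Then

$$\int_{s_+}^{\tilde s_+}X_+'=\int_{\tilde s_-}^{s_-}X_-'.\tag{13}$$

Applying (12) at the two points gives

$$\alpha_+(s_+)<\alpha_+(\tilde s_+)<\alpha_-(\tilde s_-)<\alpha_-(s_-)<\alpha_+(s_+)+2\pi .$$

After division by their time components, the two sides of (13) are thus averages over disjoint arcs of the unit circle. A chord separates the arcs, so (13) is impossible. This proves the other two statements.

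The action (5) contains only one length, $\mu/\sigma$. For initial data fixed in this unit, the curvature therefore remains $O(m/\Lambda)$. The thin-defect description is self-consistent at large κ, and the single collapse seen at $\Lambda\simeq1$ does not occur.

## 3 Axion emission

We consider rigid rotation with $v\ge1/2$, that is, $D\ge2\mu/3\sigma$. In terms of the co-rotating angle φ the field equation is

$$\theta_{rr}+\frac{\theta_r}{r}+\left(\frac1{r^2}-\Omega^2\right)\theta_{\varphi\varphi}=m^2\sin\theta.\tag{14}$$

The field changes sign under $\varphi\to\varphi+\pi$, so only odd harmonics $n$ occur. Let $\omega_n=n\Omega$ and $k_n=(\omega_n^2-m^2)^{1/2}$.

Far away, $\theta=\sum_n c_nH_n^{(1)}(k_nr)e^{in\varphi}+{\rm c.c.}$, and harmonic $n$ carries the power $8f^2\omega_n|c_n|^2$. For $r>L$ define

$$I_n(r)=\oint r\,d\varphi\,(\theta\,\partial_r\chi_n-\chi_n\partial_r\theta),\qquad \chi_n=J_n(k_nr)e^{-in\varphi}.$$

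The Wronskian of the Bessel functions gives $I_n(\infty)=-4ic_n$. Together with Eq. (14) this yields

$$P_n=\tfrac12f^2\omega_n|I_n(\infty)|^2,\qquad \frac{dI_n}{dr}=-m^2\oint r\,d\varphi\,\chi_n(\sin\theta-\theta).\tag{15}$$

### 3.1 The dominant harmonic

As in synchrotron radiation, $P_n$ will be proportional to $J_n(k_nL)^2$. Let $u=k_n/\omega_n$ and $\cosh\zeta=1/uv$. Debye's formula is

$$J_n(k_nL)^2\simeq\frac{e^{-S_n}}{2\pi n\tanh\zeta},\qquad S_n=2n(\zeta-\tanh\zeta).\tag{16}$$

Using $du/dn=(1-u^2)/nu$, one finds $dS_n/dn=2\zeta-2u^{-2}\tanh\zeta$. The minimum of $S_n$ is therefore at

$$u^2=\frac{\tanh\zeta}{\zeta},\qquad v^2=\frac{2\zeta}{\sinh2\zeta},\qquad \omega=n\Omega=\frac{m}{\sqrt{1-u^2}}.\tag{17}$$

By Eq. (6), the value of $S_n$ and its second derivative there are

$$S=2\Lambda\gamma_s^2v\,\zeta\sqrt{1-u^2},\qquad S''=\frac{2(1-u^2)}{nu^2}\left(2\zeta-\frac1{\gamma_s^2\tanh\zeta}\right).\tag{18}$$

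### 3.2 Reduction to a static string

Near the string at $\varphi=0$ put $x=m(r-L)$ and $y=\gamma_smL\varphi$. Since $mL=\Lambda\gamma_s^2v^2$, Eq. (14) becomes

$$\theta_{xx}+\theta_{yy}=\sin\theta\tag{19}$$

up to terms of order $1/\Lambda$, uniformly for $v\ge1/2$. The field is thus the static vortex $\theta_0$, with its wall along the negative $x$ axis. In the same region

$$\chi_n\simeq J_n(k_nL)\,e^{x\cosh\eta-iy\sinh\eta},\qquad\sinh\eta=\frac{n}{\gamma_smL}.$$

For the dominant harmonic,

$$\sinh^2\eta=\frac{\sinh\zeta\cosh\zeta-\zeta}{\zeta-\tanh\zeta}.\tag{20}$$

Numerator and denominator vanish at $\zeta=0$, and their derivatives have the increasing ratio $2\cosh^2\zeta$. So η increases with ζ. As $v$ falls from 1 to 1/2, ζ rises from 0 to 1.632 and $\cosh\eta$ rises from $\sqrt3$ to 2.82.

The radiation is exponentially small, so we must check that the nonlinear source in (15) is harmless far from the strings. For $L<r<1/\Omega$, each harmonic of the linearized field decays at the rate $[m^2+n^2(r^{-2}-\Omega^2)]^{1/2}\ge m$. Beyond $1/\Omega$ it decays further or propagates outward. The source, being cubic, thus falls at least as $e^{-3m(r-L)}$ up to $r=1/\Omega$.

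On the other hand, $\max_nJ_n(k_nr)$ grows at the rate $m\cosh\eta\le2.82\,m$, as follows from (20) with $v$ replaced by $\Omega r$. Its exponential growth ends at $r=1/\Omega$. The source therefore wins in every harmonic, and the region $r>1/\Omega$ gives an exponentially small relative correction.

We may consequently evaluate $I_n$ at $1\ll x\ll\Lambda^{1/2}$, where (19) applies. Define, for $\cosh\eta<3$,

$$2\pi iF(\eta)=\lim_{x\to\infty}\int dy\,(\theta_0\cosh\eta-\partial_x\theta_0)\,e^{\rho},\qquad\rho=x\cosh\eta+iy\sinh\eta.\tag{21}$$

$F$ is real and odd because $\theta_0$ is odd in $y$. The two strings contribute equally to odd harmonics, so

$$|I_n(\infty)|=\frac{4\pi}{\gamma_s}\,|F(\eta)|\,J_n(k_nL).\tag{22}$$

### 3.3 The far field of a static string

Vortices of Eq. (19) have been studied by inverse scattering [11]. They are also the classical limit of the soliton-creating operators whose form factors are given in [12]. We claim no priority for $F$. We derive it with the Wronskian method of [13], so that its normalization can be checked.

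In this subsection $(r,\varphi)$ are polar coordinates in the $(x,y)$ plane, and $\theta=\theta_0$ is continued by $\theta(\varphi+2\pi)=\theta(\varphi)+2\pi$. Eq. (19) is the compatibility condition of

$$\partial_x\psi=\frac14\begin{pmatrix}-\theta_y&2\cosh(\eta+\frac{i\theta}2)\\2\cosh(\eta-\frac{i\theta}2)&\theta_y\end{pmatrix}\psi,$$

$$\partial_y\psi=\frac14\begin{pmatrix}\theta_x&2i\sinh(\eta+\frac{i\theta}2)\\2i\sinh(\eta-\frac{i\theta}2)&-\theta_x\end{pmatrix}\psi.\tag{23}$$

The Wronskian $W(\psi,\psi')=\det(\psi,\psi')$ of two solutions is constant. We write $e_\pm=(1,\pm1)$, and $\sigma_i$ for the Pauli matrices.

Let $\psi_0(\eta)$ be the solution that behaves as $e_-e^{-\rho/2}$ at large $r$, on rays with $|\varphi+{\rm Im}\,\eta|<\pi/2$ and $|\varphi|<\pi$. It is analytic for $|{\rm Im}\,\eta|<3\pi/2$. The functions $\psi_\pm=\sigma_3\psi_0(\eta\mp i\pi)$ also solve (23), and behave as $e_+e^{\rho/2}$ in the adjacent sectors.

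For $|{\rm Im}\,\eta|<\pi/2$, evaluation on the sector boundaries gives $W(\psi_0,\psi_\pm)=2$. Hence

$$\psi_+-\psi_-=b(\eta)\,\psi_0.\tag{24}$$

To find $b$ for real η, integrate the $y$ equation at large $x$. The term linear in θ maps $e_+$ to $\frac14(\theta_x-\theta\cosh\eta)e_-$. The next correction to $b$ is cubic, and vanishes as $x\to\infty$ if $\cosh\eta<3$. Comparison with (21) gives

$$b=\tfrac{i\pi}{2}F.\tag{25}$$

The map $(M\psi)(\varphi)=\sigma_3\psi(\varphi+2\pi)$ takes solutions to solutions. Transport around a small circle tends to the identity, because $r\theta_r\to0$ at the vortex. So $M$ has eigenvalues $\pm1$, and $M^2=1$.

As $x\to-\infty$, θ tends to the kink $4\arctan e^{-y}$. Substitution in (23) shows that there

$$\psi_+=\frac{e^{\rho/2}}{e^\eta+i}\left(e^{\eta+i\theta/4}+ie^{-i\theta/4},\ e^{\eta-i\theta/4}+ie^{i\theta/4}\right).$$

Following this across the wall to $\theta=2\pi$ gives

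$$M\psi_+=T\psi_-,\qquad M\psi_-=T^{-1}\psi_+,\qquad T=\frac{1+i\sinh\eta}{\cosh\eta}.$$

Let $Q(\eta)=\frac12W(\psi_0,M\psi_0)$. Applying $M$ to (24) and taking the Wronskian with $\psi_0$ gives

$$bQ=T-T^{-1}=2i\tanh\eta.\tag{26}$$

Evaluating $W(\psi_\pm,M\psi_\pm)$ in two ways gives $Q(\eta\mp i\pi)=\mp T^{\pm1}b$. Therefore

$$Q(\eta)\,Q(\eta\mp i\pi)=\frac{2\sinh\eta}{\sinh\eta\pm i}.\tag{27}$$

Since $b(0)=0$, Eq. (26) gives $Q(0)\neq0$. By (27), $Q$ has no other zero in the strip $|{\rm Im}\,\eta|\le\pi/2$.

We also need the behavior as ${\rm Re}\,\eta\to\pm\infty$ with $|{\rm Im}\,\eta|\le\pi$. Choose a ray with $|\varphi|\le3\pi/4$ and $|\varphi+{\rm Im}\,\eta|\le\pi/4$, and remove the factor $e^{\pm i\theta\sigma_3/4}$ from ψ. With $\epsilon=e^{-|{\rm Re}\,\eta|}$, the matrix of the radial equation becomes

$$\tfrac12\cosh(\eta+i\varphi)\,\sigma_1+h(r)\,\sigma_3+O(\epsilon).$$

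Here $h=O(1/r)$ and $h'=O(1/r^2)$, and the last two terms decay exponentially at large $r$.

Because $\sigma_3$ exchanges $e_\pm$, one integration by parts shows that the relative correction to the free solution is $O(\epsilon/r)$. Thus $\psi_0$ is bounded at a radius of order ε. Transport around a circle of that radius is also bounded, and so is $Q$. By (27), $1/Q$ is then bounded in the strip.

These properties fix $Q$ up to a sign. Indeed, the ratio of two such solutions is inverted by $\eta\to\eta+i\pi$, so it extends to a bounded entire function and equals $\pm1$. The solution is

$$Q=\frac{2\cosh(\eta/2)}{\sqrt{\cosh\eta}}\exp\left[-\frac1\pi\int_\eta^\infty\frac{s\,ds}{\cosh s}\right].$$

To verify it, note that

$$\frac{Q'}{Q}=\frac12\tanh\frac\eta2-\frac12\tanh\eta+\frac{\eta}{\pi\cosh\eta}$$

is regular at $\pm i\pi/2$. Its values at $s\pm i\pi/2$ add up to $\tanh s-\tanh\frac s2$, and $Q^2\to2$ at infinity, as (27) requires. Eqs. (25) and (26) now give

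$$F(\eta)^2=\frac{16}{\pi^2}\,\frac{\sinh^2(\eta/2)}{\cosh\eta}\,\exp\left[\frac2\pi\int_\eta^\infty\frac{s\,ds}{\cosh s}\right].\tag{28}$$

As a check, a free massive field with a $2\pi$ jump on the half line has $F=\tanh\eta$ and the tail $\pi e^{-|y|}$. At its pole $\eta=i\pi/2$, Eq. (28) gives $F\simeq(4/\pi)\tanh\eta$. This matches the tail $4e^{-|y|}$ of the kink.

### 3.4 Power and yield

Eqs. (15), (16) and (22) give

$$P_n=\frac{4\pi f^2\Omega F^2}{\gamma_s^2\tanh\zeta}\,e^{-S_n}.$$

Since $S''\ll1$, the sum over odd $n$ is half of a Gaussian integral. We obtain our main result:

$$\boxed{P=\frac{2\pi f^2\Omega\,F(\eta)^2}{\gamma_s^2\tanh\zeta}\sqrt{\frac{2\pi}{S''}}\;e^{-S}\,\bigl[1+O(1/\Lambda)\bigr].}\tag{29}$$

All quantities are given by Eqs. (6), (17), (18), (20) and (28). The spectrum is peaked at the frequency (17), with a relative width of order $S^{-1/2}$.

For $D\gg\mu/\sigma$ we have $\zeta^2\simeq3/(2\gamma_s^2)$, $S''\simeq4S/(3n^2)$ and $\cosh\eta\simeq\sqrt3$, where $F^2=0.801$. Then

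$$P=(2\pi)^{3/2}F^2f^2m\,\frac{e^{-S}}{\sqrt S}=12.6\,f^2m\,\frac{e^{-S}}{\sqrt S},\tag{30}$$

$$S=\frac{\sqrt3\,\pi}{8}\,\kappa,\qquad \omega=\sqrt2\,\gamma_sm=m\sqrt{\frac{\sigma D}{\mu}}.\tag{31}$$

The power is independent of the size of the wall. Up to a logarithmic factor it scales as $(m\delta)^{0.680}$. The leading-order formulas give the following values.

| $v$ | $\sigma D/\mu$ | $\omega/m$ | $S/\Lambda$ | $P/f^2m$ at $\kappa=60$ |
|---|---|---|---|---|
| 0.500 | 0.67 | 1.52 | 1.431 | $5\cdot10^{-15}$ |
| 0.743 | 2.46 | 2.05 | 1.617 | $6\cdot10^{-17}$ |
| 0.922 | 11.4 | 3.63 | 1.703 | $7\cdot10^{-18}$ |
| $\to1$ | $\to\infty$ | $\sqrt{\sigma D/\mu}$ | 1.732 | $4\cdot10^{-18}$ |

The decay time $E/P$ is at least of order $10^{17}/m$ throughout this range.

Each harmonic removes energy and angular momentum in the ratio Ω. This is also their ratio of change along the family (6), so the wall shrinks through that family.

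For large $\gamma_s$, Eq. (6) gives $E=\pi\mu\gamma_s^2+O(\mu)$. The energy left at $v=1/2$ is $3.01\mu$, which can produce at most $3.01\mu/m$ axions however it is released. The total number emitted is therefore

$$N=\int\frac{dE}{\omega}=\frac{\mu}{m}\left[\sqrt2\,\pi\gamma_s+O(1)\right],$$

with $\gamma_s$ the initial Lorentz factor of the strings. For $D\gg\mu/\sigma$ the mean Lorentz factor of the axions is

$$\gamma=\frac{E}{mN}\simeq\sqrt{\frac{2mD}{\pi\kappa}}.\tag{32}$$

It depends on the width of the wall, and at fixed width it decreases with κ.

## 4 Instability in three dimensions

The long lifetime found above belongs to the $z$-independent problem. We now allow dependence on $z$. The general perturbation theory of membranes with massive edges is given in [14].

Let one half of the wall lie at the angle $\Omega t+g(t,r,z)$ for $0\le r\le L+\varepsilon(t,z)$. The other half is its image under rotation by π. The Lagrangian of one half is

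$$-\sigma\int_0^{L+\varepsilon}\!dr\sqrt{1-r^2(\Omega+g_t)^2+r^2g_r^2+r^2g_z^2}-\mu\sqrt{(1-V^2)(1+U^2)+(V\cdot U)^2}.$$

The velocity $V=(\varepsilon_t,\,r(\Omega+g_t))$ and slope $U=(\varepsilon_z,\,rg_z)$ are evaluated along the string.

Let $\nu=(1-\Omega^2r^2)^{1/2}$. Using (6) and dropping total derivatives, the quadratic part is

$$\frac\mu2\left[\gamma_s\varepsilon_t^2-\frac{\varepsilon_z^2-k_c^2\varepsilon^2}{\gamma_s}+4\gamma_s^3v\,\varepsilon g_t+\gamma_sL^2(\gamma_s^2g_t^2-g_z^2)\right]_{r=L}+\frac\sigma2\int_0^L\!r^2dr\left[\frac{g_t^2}{\nu^3}-\frac{g_r^2+g_z^2}{\nu}\right],$$

where

$$k_c=\frac\sigma\mu\sqrt{1+v^{-2}}.\tag{33}$$

Take modes proportional to $e^{pt}\cos kz$ with $p$ real. The equations for $g$ reduce to $Z\,g(L)=-2\gamma_s^3vp\,\varepsilon$, with

$$Z=\gamma_sL^2(\gamma_s^2p^2+k^2)+\frac\sigma\mu\min_{g(L)=1}\int_0^L\!r^2dr\left[\left(\frac{p^2}{\nu^3}+\frac{k^2}{\nu}\right)g^2+\frac{g_r^2}{\nu}\right].$$

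The equation for ε then gives

$$(\gamma_s^2p^2+k^2-k_c^2)\,Z+4\gamma_s^7v^2p^2=0.\tag{34}$$

$Z$ is positive and continuous. For $0<k<k_c$, the left side is negative at $p=0$ and positive at large $p$. Hence *every wavenumber $0<k<k_c$ is unstable, at every rotation speed.* The instability is of Rayleigh–Taylor type: a heavy string is accelerated by a light wall.

To bound the rate, take $k=\sigma/\mu v=\gamma_s^2\Omega$, so that $k_c^2-k^2=(\sigma/\mu)^2$. Since $Z\ge\gamma_sL^2k^2$, Eq. (34) gives $0<(\sigma/\mu)^2-\gamma_s^2p^2\le4\gamma_s^2p^2$. Thus

$$\frac{m}{\sqrt5\,\Lambda}\le\gamma_sp<\frac m\Lambda.\tag{35}$$

At $\kappa=60$ this mode has wavelength $148\,v/m$. It grows in a proper time between $24/m$ and $53/m$.

## 5 The wall decay contribution

We first estimate how many axions the emission of section 3 can supply in the early universe. This step takes the rate of the rotating solution as representative of a smooth string pulled by its wall.

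A pair of strings emits at most $P/m\simeq5\cdot10^{-15}f^2$ axions per unit length and time. Let the string length per unit volume at $t_1$ be $\xi/t_1^2$, with $\xi\simeq15$ [5,6]. To be generous, let all of it survive and be stretched by the expansion. Then

$$n_a\lesssim\frac\xi3\,\frac{P}{f^2m}\left(\frac t{t_1}\right)^{3/2}\frac{f^2}{t_1}\left(\frac{R_1}R\right)^3.\tag{36}$$

At the QCD crossover, $t\simeq10^2t_1$, the coefficient of $(f^2/t_1)(R_1/R)^3$ is below $10^{-10}$. Eq. (1) with γ between 7 and 60 has a coefficient between 0.9 and 0.1.

The decay process simulated in [1] thus makes a negligible contribution to the cold axion density, and to population II, at the physical tension. Its rate drops tenfold each time κ grows by about 3.4. The values of γ measured at $\Lambda\simeq1$ cannot be carried to $\kappa\simeq60$ by a fit linear in κ.

It does not follow that walls contribute nothing. Their energy must be released, and the instability of section 4 is faster than radiation by about fifteen orders of magnitude. We expect the release to proceed through self-intersections, cusps and small fragments, a possibility raised in [2]. We have not calculated that yield. Any such calculation must span the range from the wall thickness $1/m$ to the instability wavelength of order $2\pi\Lambda/m$.
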